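\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{The genera of curves on a very general elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a complex elliptic surface $X\to C$ with a section, very general among those whose singular fibres are of type $I_1$. Put $d=\chi(\sO_X)\ge1$ and let $q$ be the genus of $C$.

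We determine the geometric genera of all irreducible curves on $X$. They are $0$, $1$ and $q$, the integers
$$2q-1+kd-r\qquad\bigl(k>0,\ \ k\equiv3,5\bmod 6,\ \ 0\le r\le (k+1)/12\bigr),$$
and all non-negative integers $g\ge p_g+2q-1$. When $C=\PP^1$ and $p_g\ge1$, the least genus of a multisection other than the zero section is $p_g-1$. This is the sharp form of Ulmer's theorem that no such multisection is rational if $p_g\ge2$. We also prove that every non-zero multisection $D$ of degree $m$ satisfies $2g(D)-2\ge K_X\cdot D-m$, and over $\PP^1$ we construct multisections of every even degree with $2g(D)=K_X\cdot D$ when $p_g\ge1$.
\end{abstract}

\noindent AMS classification: 14J27, 14H10, 14C30.

\section{Review of results on curves in elliptic surfaces}\label{review}

Let $f:X\to C$ be a relatively minimal complex elliptic surface with a zero section and non-constant $j$-invariant. Its generic fibre $E$ has a minimal Weierstrass equation
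$$y^2=x^3+Ax+B,\qquad A\in H^0(C,4L),\quad B\in H^0(C,6L),$$
where $L$ is a line bundle of degree $d=\chi(\sO_X)\ge1$. If $q$ is the genus of $C$, then $K_X=f^*(K_C+L)$ and $p_g=d+q-1$.

A \emph{multisection of degree $m$} is an irreducible curve in $X$ of degree $m$ over $C$. It is a \emph{bisection} if $m=2$, and it is \emph{non-zero} if it is not the zero section. We always replace it by its normalization $\nu:D\to X$. We write $g$ for the genus of $D$, put $\pi=f\circ\nu$ and let $R$ be the ramification divisor of $\pi$, so that
\begin{equation}\label{RH}
2g-2=m(2q-2)+\deg R,\qquad K_X\cdot D=m(2q-2+d).
\end{equation}

Ciliberto, Flamini and Zaidenberg \cite{CFZ2} pose the problem of describing the set of geometric genera of the subvarieties of a given variety. For curves on a very general surface in $\PP^3$, the first interval of missing genera was found by Xu \cite{X} and the second in \cite{CFZ1}.

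For very general elliptic surfaces with $q=0$ and $d\ge3$, Cox \cite{Co} showed that there is no non-zero section, and Ulmer \cite{U} that there is no non-zero rational multisection. A construction of Bogomolov and Tschinkel, described in \cite[\S1]{U}, gives for each $g$ and all sufficiently large $d$ surfaces with no non-zero multisection of genus at most $g$. Ulmer also observes \cite[\S2]{U} that a count of nodes predicts $(m-1)(d-2)$ as the least genus in degree $m$.

Theorem \ref{main} below gives the complete list of genera, for every $d\ge1$ and every $q$. Over $\PP^1$ the count of nodes turns out to be correct for $m=2$, but too large for every even $m\ge4$ (Section \ref{rational}). When $q\ge2d+2$ the corresponding count fails even for bisections. The exceptions are then curves pulled back from the universal elliptic curve.

\section{Moduli and derivations}\label{moduli}

In this section and the next two, all singular fibres of $X$ are of type $I_1$. That is, $4A^3+27B^2$ has simple zeros. Then $X$ is its own Weierstrass model, and $A$ and $B$ have no common zero. Put
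$$u=B^2/A^3,\qquad \kappa=Ax/B.$$
The function $u$ has degree $12d$ on $C$, and $j=6912/(4+27u)$. The equation of $X$ becomes
\begin{equation}\label{eqn}
y^2=B\,(u\kappa^3+\kappa+1).
\end{equation}

The classifying morphism from $C$ to the stack of generalized elliptic curves ramifies along the divisor of
$$2A\,dB-3B\,dA=AB\,du/u\in H^0(C,K_C+10L).$$
Write this divisor as $P_1+\dots+P_N$, where $N=10d+2q-2$, and put $t_i=u(P_i)$.

\begin{definition}
The surface $X$ is \emph{generic} if $t_1,\dots,t_N$ are complex numbers that are algebraically independent over $\Q$.
\end{definition}

By Shepherd-Barron \cite[\S2]{SB2} (see also \cite{SB1}, and \cite{CD} for $q=0$), the moduli stack of our surfaces is smooth of dimension $N$, and the map that sends a surface to its branch divisor is quasi-finite. So every component of the stack dominates $\operatorname{Sym}^N\PP^1$, and a very general member of every component is generic.

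Assume, until the end of Section \ref{bisections}, that $X$ is generic. The $t_i$ are then distinct and non-zero, so $A$ and $B$ have simple zeros. Thus $u$ has $6d$ double zeros and $4d$ triple poles, it is simply ramified at each $P_i$, and it has no other ramification.

\begin{remark}
Generic surfaces exist for all $d\ge1$ and $q\ge0$. Start from the cover $u$ of an example with $q=0$. By Riemann's existence theorem we may add $q$ pairs of simple branch points and make all the simple branch values algebraically independent. If the new function has divisor $2G-3G'$, take for $L$ a square root of $\sO(G-G')$. Then $4L\sim G'$ and $6L\sim G$, which gives $A$ and $B$.
\end{remark}

\begin{lemma}\label{fields}
\begin{enumerate}
\item $\C(C)$ is linearly disjoint over $\C(u)$ from every finite extension that is unramified over all the $t_i$.
\item There is no field strictly between $\C(u)$ and $\C(C)$.
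\end{enumerate}
\end{lemma}
\begin{proof}
An intermediate cover $C\to C_1\to\PP^1$ with $C_1$ unramified over all the $t_i$ is branched only over $0$ and $\infty$. It is therefore totally ramified over both, so its degree divides both $2$ and $3$. Hence $C_1\to\PP^1$ is an isomorphism. For (1), apply this to the intersection of $\C(C)$ with the Galois closure of the given extension.

For (2), suppose that $\deg(C/C_1)\ge2$. If $C_1$ were ramified over $t_i$, the fibre of $u$ over $t_i$ would contain twice an effective divisor of degree at least $2$. It does not, so again $C_1\to\PP^1$ is an isomorphism.
\end{proof}

We shall move one of the $t_i$ and keep the others fixed. This is the Schiffer variation of \cite{SB1}. It is convenient to carry it out by means of a derivation of the ground field, since every curve on $X$ then moves with $X$ automatically.

Choose derivations $\pd_1,\dots,\pd_N$ of the field $\C$ with $\pd_it_l=\delta_{il}$. Extend them to $\C(u)$ by setting $\pd_iu=0$. They then extend uniquely to every finite extension $\C(D)$ of $\C(u)$. If $w\in\C(D)$ is a local parameter at a point of $D$, then on Laurent expansions
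\begin{equation}\label{local}
\pd_i=\pd_i^w+(\pd_iw)\frac{d}{dw},\qquad\text{where}\quad
\pd_i^w\sum c_nw^n=\sum(\pd_ic_n)w^n.
\end{equation}
Indeed, both sides are derivations $\C(D)\to\C((w))$ and they agree on $\C(w)$. So $\pd_i$ extends continuously to the completion, and \eqref{local} holds for formal parameters too.

At a point where $u$ has value $c$ and ramification index $e$, take a formal parameter $z$ with $u=c+z^e$, or $u=z^{-e}$ if $c=\infty$. From $\pd_iu=0$ we get
\begin{equation}\label{dz}
\pd_iz=-\frac{\pd_ic}{ez^{e-1}}\quad(c\ne\infty),\qquad \pd_iz=0\quad(c=\infty).
\end{equation}
So on any $D$ the derivation $\pd_i$ preserves the local rings at the zeros and poles of $u$. On $C$ it preserves every local ring except that at $P_i$. There $\pd_iz=-1/(2z)$, so the local ring is preserved by the product of $\pd_i$ with a local parameter.

\begin{lemma}\label{constants}
Suppose that $\pd=\sum a_i\pd_i$ with $a_i\in\C$, that $h\ne0$ is algebraic over $\C(u)$ and that $\pd h=0$. If $a_i\ne0$, then $\C(u,h)$ is unramified over $t_i$. If also $h\in\C(u)$, then $\ord_{t_i}h=0$.
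\end{lemma}
\begin{proof}
If $h=c_0\prod_c(u-c)^{n_c}$, then
$$0=\frac{\pd h}{h}=\frac{\pd c_0}{c_0}-\sum_c\frac{n_c\,\pd c}{u-c},$$
so $n_{t_i}a_i=0$. In general, apply $\pd$ to the monic minimal equation of $h$ over $\C(u)$. The result is an equation of lower degree, so $\pd$ kills all the coefficients and hence also the discriminant. By the first case the coefficients are regular at $t_i$ and the discriminant is a unit there.
\end{proof}

\section{A lower bound for the genus}\label{bound}

Fix a non-zero multisection $D$, and use the letters $x,y,\kappa$ also for their pull-backs to $D$. If $y=0$ on $D$, then $\kappa$ is algebraic over $\Q(u)$ by \eqref{eqn}, so $\pd_i\kappa=0$ for all $i$. Otherwise define
\begin{equation}\label{vi}
v_i=\frac{B\,\pd_i\kappa}{A\,y},
\end{equation}
a rational section of $\pi^*L^{-1}$.

The section $v_i$ measures the normal displacement of $D$ as $t_i$ moves. Bounding a genus through such displacements is the method of Clemens \cite{Cl}. The functions $j$ and $\kappa$ appear in \cite{U} as first integrals of a distribution on the universal surface.

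\begin{proposition}\label{poles}
The section $v_i$ lies in $H^0(D,\pi^*L^{-1}(R+\pi^*P_i))$. Moreover, it has no pole over the zeros of $A$ or $B$.
\end{proposition}
\begin{proof}
Take $Q\in D$ and put $P=\pi(Q)$. Choose local parameters $z\in\C(C)$ at $P$ and $w\in\C(D)$ at $Q$, and trivialize $L$ near $P$. Put $\varphi=z$ if $P=P_i$ and $\varphi=1$ otherwise, so that $\varphi\pd_i$ preserves $\sO_{C,P}$.

Since $\pd_iu=0$, we may define
$$\mu=\frac{\pd_iA}{4A}=\frac{\pd_iB}{6B}.$$
One of $A,B$ is a unit at $P$, so $\varphi\mu\in\sO_{C,P}$. Extend $\pd_i$ from $\C(C)$ to a derivation $\tilde\pd$ of $\C(C)[T_0,T_1,T_2]$ by
$$\tilde\pd T_0=0,\qquad\tilde\pd T_1=2\mu T_1,\qquad\tilde\pd T_2=3\mu T_2.$$
It multiplies the cubic $T_0T_2^2-T_1^3-AT_0^2T_1-BT_0^3$ by $6\mu$. So it induces a derivation of $\C(X)$, and $\varphi\tilde\pd$ preserves every local ring of $X$ over $P$.

For $h\in\sO_{X,\nu(Q)}$ put
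$$\xi(h)=\pd_i(\nu^*h)-\nu^*(\tilde\pd h).$$
This derivation kills $\sO_{C,P}$, so it is a vertical rational vector field along $\nu$. We have $\xi(x)=\pd_ix-2\mu x=(B/A)\pd_i\kappa$. Therefore $v_i$ is the value of the relative form $dx/y$ on $\xi$.

By \eqref{local}, the vector field $\xi'=\xi-(\pd_iw)\,\nu_*(d/dw)$ is given by
$$\xi'(h)=\pd_i^w(\nu^*h)-\nu^*(\tilde\pd h).$$
So $\varphi\xi'$ is regular at $Q$. The form $\Omega=dz\wedge dx/y$ generates $K_X$ along the fibre over $P$. Since $\xi-\xi'$ is tangent to $D$, contraction with $\Omega$ gives
$$\nu^*(\xi'\lrcorner\,\Omega)=\nu^*(\xi\lrcorner\,\Omega)=-v_i\,\pi^*dz.$$
Hence $\varphi v_i\,\pi^*dz$ is regular at $Q$, which is the first statement.

If $P$ is a zero of $A$ or $B$, then $\varphi=1$ and $\pd_i$ preserves $\sO_{D,Q}$, so $\xi$ itself is regular at $Q$. The fibre over $P$ is smooth, so $dx/y$ is a regular relative form along it. Thus $v_i$ is regular at $Q$.
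\end{proof}

\begin{theorem}\label{ineq}
Every non-zero multisection of degree $m$ on a generic surface satisfies $\deg R\ge m(d-1)$. Equivalently,
$$2g-2\ge K_X\cdot D-m.$$
\end{theorem}
\begin{proof}
The two forms are equivalent by \eqref{RH}. If $\pd_i\kappa\ne0$ for some $i$, then $v_i$ is a non-zero section of a line bundle of degree $\deg R-md+m$, and we are done. The following lemma covers the remaining case. Its use of a fibre product follows \cite[\S5]{U}.
\end{proof}

\begin{lemma}\label{fixed}
If $\pd_i\kappa=0$ for all $i$, then $\deg R\ge2md$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the curve with function field $\C(u,\kappa)$, and let $n$ be its degree over the $u$-line.

Suppose that $n=1$, and put $\rho=u\kappa^3+\kappa+1\in\C(u)$. Then $\rho\ne0$, since otherwise $u=-(\kappa+1)/\kappa^3$ would have degree divisible by $3$ as a function of itself. At each of the $6d$ zeros of $B$, the order of $B\rho$ is $1+2\ord_0\rho$, which is odd. By \eqref{eqn}, $m=2$ and $\deg R\ge6d$.

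Suppose that $n\ge2$. By Lemma \ref{constants}, $\Gamma$ is unramified over the $t_i$. By Lemma \ref{fields}, the normalization $C'$ of $C\times_{\PP^1}\Gamma$ is irreducible. The map $\pi$ factors through $C'$, so it is enough to show that the ramification divisor $R'$ of $C'\to C$ has degree at least $2nd$.

Let $e_1,\dots,e_a$ and $e'_1,\dots,e'_b$ be the ramification indices of $\Gamma$ over $0$ and $\infty$ respectively. Let $\gamma$ be the degree of its ramification over $\C^*$. The Riemann--Hurwitz formula gives $\gamma\ge a+b-2$. A pair of points with indices $e$ and $e'$ gives $\gcd(e,e')$ points of the normalized fibre product. Therefore
\begin{align*}
\frac{\deg R'}{d}&=12\gamma+6\sum_l\bigl(e_l-\gcd(e_l,2)\bigr)+4\sum_l\bigl(e'_l-\gcd(e'_l,3)\bigr)\\
&\ge12(a+b-2)+6(n-2a)+4(n-3b)=10n-24.
\end{align*}
This is at least $2n$ when $n\ge3$. When $n=2$ there is a branch point of $\Gamma$ other than $0$, and it contributes either $12$ or $4$ to the first line.
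\end{proof}

\begin{proposition}\label{etale}
If $(d,q)\ne(1,0)$, then every non-zero multisection is ramified over $C$. In particular, $E(\C(C))=0$.
\end{proposition}
\begin{proof}
Suppose that $R=0$. Theorem \ref{ineq} gives $d=1$, so $q\ge1$. By Lemma \ref{fixed} some $v_i$ is non-zero. So the degree $0$ bundle $\pi^*(P_i-L)$ is trivial, and taking norms gives $m(P_i-L)\sim0$. Hence there is a function $h$ on $C$ with divisor $4mP_i-m\Div A$.

Take $l\ne i$. By \eqref{dz}, $\pd_lz=0$ at each zero and each pole of $h$. So the function $\pd_lh/h$ is regular away from $P_l$. At $P_l$ it differs from
$$-\frac1{2z}\,\frac{d\log h}{dz}$$
by a power series. A curve of positive genus has no function with a single simple pole, so $d\log h$ vanishes at $P_l$.

This gives $N-1=2q+7$ zeros of $d\log h$. But that form has five simple poles, and so has only $2q+3$ zeros.
\end{proof}

\section{Bisections}\label{bisections}

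Assume in this section that $(d,q)\ne(1,0)$. Let $D$ be a bisection and $\iota$ its covering involution. The corresponding point of $E(\C(D))$ has trace zero, by Proposition \ref{etale}. So $\kappa\in\C(C)$ and $\iota y=-y\ne0$. Say that $D$ is \emph{modular} if $\kappa\in\C(u)$.

Write $\pi_*\sO_D=\sO_C\oplus\theta^{-1}$. Then $g=2q-1+\deg\theta$.

\begin{theorem}\label{nonmodular}
If $D$ is not modular, then $H^0(C,K_C+L-\theta)=0$. Consequently $g\ge d+3q-2$.
\end{theorem}
\begin{proof}
By Lemma \ref{fields}, $\C(u,\kappa)=\C(C)$. This field is ramified over every $t_i$, so Lemma \ref{constants} shows that $\pd_1\kappa,\dots,\pd_N\kappa$ are linearly independent over $\C$. Hence so are $v_1,\dots,v_N$.

Let $\beta\in H^0(D,\pi^*\theta)$ be the anti-invariant section with divisor $R$. The $v_i$ are anti-invariant by \eqref{vi}. So, by Proposition \ref{poles}, $\beta v_i$ descends to an element of $H^0(C,\theta-L+P_i)$.

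If $\omega$ were a non-zero section of $K_C+L-\theta$, then each $\omega\beta v_i$ would lie in
$$H^0(C,K_C+P_i)=H^0(C,K_C).$$
These would be $N$ independent holomorphic forms on $C$, which is impossible since $N>q$. Riemann--Roch now gives $\deg(K_C+L-\theta)\le q-1$, that is, $\deg\theta\ge d+q-1$.
\end{proof}

As in the proof of Lemma \ref{fixed}, every $\kappa\in\C(u)$ defines a modular bisection. Write
\begin{equation}\label{rho}
\rho=u\kappa^3+\kappa+1=u^\delta p\,\sigma^2,\qquad p=\prod_{c\in S}(u-c),
\end{equation}
where $\delta\in\{0,1\}$, $\sigma\in\C(u)^*$ and $S$ is a finite subset of $\C^*$. Let $s=\#S$, let $r$ be the number of the $t_i$ that lie in $S$, and let $\epsilon\in\{0,1\}$ be the parity of $s+\delta$. Put
$$k=3+2\epsilon+6s.$$
The pairs $(s,\delta)$ correspond bijectively to the positive integers $k\equiv3,5\bmod6$. Checking the four parities of $(s,\delta)$ gives
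\begin{equation}\label{floors}
\Bigl\lfloor\frac{s-\delta+1}2\Bigr\rfloor
=s-\Bigl\lfloor\frac{s+\delta}2\Bigr\rfloor
=\Bigl\lfloor\frac{s+\epsilon}2\Bigr\rfloor
=\Bigl\lfloor\frac{k+1}{12}\Bigr\rfloor.
\end{equation}

\begin{theorem}\label{modular}
A modular bisection has genus $2q-1+kd-r$, and $r\le(k+1)/12$.
\end{theorem}
\begin{proof}
The cover $\pi$ is branched exactly where $B\rho$ has odd order. These points are the $6d$ zeros of $B$, the $4d$ zeros of $A$ if $\epsilon=1$, and the $12ds-2r$ points over $S$ at which $u$ is unramified. Their number is $2kd-2r$, which gives the genus.

For the $r$ indices with $t_i\in S$, put $\psi_i=\pd_i\kappa/\sigma\in\C(u)$. A linear combination of these $\pd_i$ that kills $\kappa$ also kills $\rho$, and so is zero by Lemma \ref{constants}. Hence the $\psi_i$ are linearly independent. As rational sections of $L^{-2}$ on $C$,
$$v_i^2=\frac{B\,\psi_i^2}{A^2u^\delta p}.$$
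We apply Proposition \ref{poles} at three kinds of point.

Over any $c\in\C^*$ there is a point of $C$ where $u$ is unramified. At that point $v_i^2$ is regular if $c\notin S$, and has at most a simple pole if $c\in S$. So $\psi_i$ is a Laurent polynomial in $u$.

At a zero of $B$ we get $1+2(2\ord_0\psi_i-\delta)\ge0$, so $\ord_0\psi_i\ge\delta$.

At a zero of $A$ we get $-2+3(\delta+s-2\deg\psi_i)\ge0$, so $2\deg\psi_i\le\delta+s-1$.

The $\psi_i$ therefore lie in a space of dimension $\lfloor(s-\delta+1)/2\rfloor$. We conclude by \eqref{floors}.
\end{proof}

\section{Constructing curves by moving branch points}\label{existence}

Here $X$ is any surface as in Section \ref{review}, with arbitrary singular fibres. We keep $X$ fixed and vary a cover of $C$.

Let $\pi:D\to C$ be a finite morphism of smooth connected projective curves, and let $\iota\ne1$ be an involution of $D$ over $C$. Let $Y\to D$ be the relatively minimal model of $X\times_CD$, and write $E_Q$ for its fibre over $Q$. The involution acts on $Y$ through the factor $D$. Fix an $\iota$-stable set $\Sigma$ of simple ramification points of $\pi$, over whose images the fibres of $X$ are smooth.

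For $Q\in\Sigma$ choose co-ordinates $\tau$ on $C$ and $z$ on $D$ in which $\pi$ is $\tau=z^2$. Do this compatibly with $\iota$. For small $b_Q\in\C$, replace a disc about $Q$ by the cover $\tau=w^2+b_Q$, glued in along an annulus by $w=z(1-b_Q/z^2)^{1/2}$. This gives covers $D_b\to C$, and a smooth family of elliptic surfaces $Y_b\to D_b$, over a polydisc with co-ordinates $b=(b_Q)$. Outside the discs the family is a product. The involution acts on each $D_b$ and $Y_b$ for $b$ in the subspace $U$ where $b_Q=b_{\iota Q}$ for all $Q$.

For $\omega\in H^{2,0}(Y)$, let $\bar\nabla_Q\omega\in H^{1,1}(Y)$ be its image under the derivative of the period map in the direction $\pd/\pd b_Q$. The bundle $K_Y|_{E_Q}$ is trivial, so after a choice of generator, restriction to $E_Q$ is a linear form $\ell_Q$ on $H^{2,0}(Y)$.

The next lemma is Shepherd-Barron's rank one formula \cite{SB1}. We include a proof, because we need it for surfaces with additive fibres.

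\begin{lemma}\label{rankone}
There are linearly independent classes $\eta_Q\in H^{1,1}(Y)$, for $Q\in\Sigma$, such that $\bar\nabla_Q\omega=\ell_Q(\omega)\eta_Q$.
\end{lemma}
\begin{proof}
If $(\tau,\zeta)$ are local co-ordinates on $X$, then $(w,\zeta,b)$ are local co-ordinates on the total space of the family near a point of $E_Q$. The lift of $\pd/\pd b_Q$ that kills functions pulled back from $X$ is given there by
$$\frac{\pd}{\pd b_Q}-\frac1{2w}\frac{\pd}{\pd w},$$
and it is holomorphic elsewhere. So, up to sign, the Kodaira--Spencer class is the coboundary of its polar part, which is a section of $T_Y(E_Q)|_{E_Q}$.

By Griffiths' formula \cite[Ch.~10]{V}, $\bar\nabla_Q\omega$ is the contraction of this class with $\omega$. It is therefore the coboundary of $\ell_Q(\omega)\alpha_Q$, where $\alpha_Q$ is a fixed section of $\Omega^1_Y(E_Q)|_{E_Q}$ that is locally a unit times $d\zeta/w$. Let $\eta_Q$ be the coboundary of $\alpha_Q$.

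If $\sum c_Q\eta_Q=0$, then $\sum c_Q\alpha_Q$ is the polar part of a form $\alpha\in H^0(Y,\Omega^1_Y(\sum E_Q))$. Since $j$ is not constant, the sequence
$$0\to\sO_F\to\Omega^1_Y|_F\to\Omega^1_F\to0$$
does not split for a general fibre $F$. As $\Omega^1_F\cong\sO_F$, the form $\alpha$ restricts to zero on $F$. So the coefficient of $d\zeta$ in $\alpha$ vanishes identically, and every $c_Q$ is zero.
\end{proof}

We combine this with Green's argument for the density of Noether--Lefschetz loci \cite{CHM}. Park \cite{P} uses the same rank one formula to find rank jumps in the moduli of elliptic surfaces over $\PP^1$. Rational bisections of rational elliptic surfaces are studied through Noether--Lefschetz theory in \cite{GHS}.

\begin{proposition}\label{green}
Let $W$ be the space of $\iota$-anti-invariant holomorphic $2$-forms on $Y$. Suppose that $W\ne0$ and that no non-zero element of $W$ vanishes along every $E_Q$ with $Q\in\Sigma$. Then there are arbitrarily small $b\in U$ for which $E(\C(D_b))$ has a point $P$ of infinite order with $\iota P=-P$.
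\end{proposition}
\begin{proof}
Let $H\subset H^2(Y,\Q)$ consist of the anti-invariant classes that are orthogonal to the zero section and to all components of fibres. It underlies a polarized variation of Hodge structure over $U$, with $H^{2,0}=W$ at the origin.

Choose one point $Q$ in each $\iota$-orbit in $\Sigma$. These points index the co-ordinates on $U$. On $W$ the form $\ell_{\iota Q}$ is a non-zero multiple of $\ell_Q$. So, by Lemma \ref{rankone}, the derivative along the $Q$th co-ordinate of $U$ sends $\omega\in W$ to $\ell_Q(\omega)\eta'_Q$, where $\eta'_Q\ne0$. If $\ell_Q|_W\ne0$, then $\eta'_Q$ lies in the $(1,1)$ part of $H$.

Choose a real class $\lambda$ in that $(1,1)$ part with $(\lambda,\eta'_Q)\ne0$ for all such $Q$. There is at least one such $Q$, so $\lambda\ne0$. Let $\omega_1(b),\dots,\omega_n(b)$ be a holomorphic frame of $H^{2,0}$ over $U$, and put
$$\Phi_\lambda(b)=\bigl((\lambda,\omega_1(b)),\dots,(\lambda,\omega_n(b))\bigr).$$
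Then $\Phi_\lambda(0)=0$. The transpose of the derivative of $\Phi_\lambda$ at $0$ is
$$\omega\mapsto\bigl(\ell_Q(\omega)(\lambda,\eta'_Q)\bigr)_Q,$$
which is injective by hypothesis. So $\Phi_\lambda$ is a submersion at $0$.

By the implicit function theorem, for every rational class $\lambda'\in H$ close to $\lambda$ the map $\Phi_{\lambda'}$ has a zero $b$ close to $0$. Then $\lambda'$ is a non-zero rational $(1,1)$ class on $Y_b$. By the Lefschetz $(1,1)$ theorem and the Shioda--Tate isomorphism \cite{Sh}, the rational $(1,1)$ classes orthogonal to the zero section and the fibre components are identified, equivariantly, with $E(\C(D_b))\otimes\Q$. So there is a point $P'$ for which $P=P'-\iota P'$ has infinite order.
\end{proof}

If $\pi$ has degree $2$, then such a point $P$ maps $D_b$ birationally onto a bisection of $X$, because $\iota P\ne P$. The same holds for all its non-zero multiples.

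\begin{theorem}\label{large}
Every elliptic surface as in Section \ref{review} has infinitely many bisections of genus $g$, for every non-negative integer $g\ge d+3q-2$.
\end{theorem}
\begin{proof}
Put $e=g-2q+1$, so that $e\ge\max(1,d+q-1)$. A general line bundle $\theta$ of degree $e$ has $H^0(C,K_C+L-\theta)=0$, since $K_C+L-\theta$ has degree at most $q-1$.

As $2e\ge2q$, the system $|2\theta|$ has no base points. So it has a reduced member that avoids the singular fibres. Let $D\to C$ be the corresponding double cover and $\Sigma$ its set of ramification points.

Then $Y=X\times_CD$ and $W=H^0(C,K_C+L+\theta)\ne0$. The subspace of $W$ that vanishes over $\Sigma$ is $H^0(C,K_C+L-\theta)=0$. Now apply Proposition \ref{green}.
\end{proof}

\begin{proposition}\label{modexist}
Suppose that $X$ is generic, that $k>0$ is congruent to $3$ or $5$ modulo $6$, and that $0\le r\le\min(N,(k+1)/12)$. Then some $\kappa\in\C(u)$ defines a bisection with the invariants $k$ and $r$.
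\end{proposition}
\begin{proof}
Let $(s,\delta)$ correspond to $k$, and put $n=s+\delta$.

If $n\le1$, then $k$ is $3$, $5$ or $11$ and a constant $\kappa$ will do. The values $0$ and $-1$ give $\rho=1$ and $\rho=-u$, so $k=3$ and $k=5$. Any other constant gives $\rho=\kappa^3(u-c)$ and $k=11$. Here $c=-(\kappa+1)/\kappa^3$ can be any element of $\C^*$, so both $r=0$ and $r=1$ occur.

Now suppose that $n\ge2$. Let $S$ consist of $t_1,\dots,t_r$ together with a set $S'$ of $s-r$ complex numbers different from $0$, from $-4/27$ and from all the $t_i$. Put $h=u^\delta\prod_{c\in S}(u-c)$. We apply Proposition \ref{green} to the elliptic surface
$$y_1^2=x_1^3+ux_1+u^2$$
over the $u$-line, whose singular fibres lie over $0$, $-4/27$ and $\infty$. We take the cover $w^2=h$, and let $\Sigma$ be the preimage of $S'$.

Inversion on the fibres acts by $-1$ on holomorphic $2$-forms. So $W$ is the space of holomorphic $2$-forms on a smooth model of the quotient of $Y$ by the composite of $\iota$ with inversion. That quotient is birational to the quadratic twist
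$$y_2^2=x_2^3+uh^2x_2+u^2h^3.$$
This equation is minimal at every finite place. Its coefficients have degrees $2n+1$ and $3n+2$, so the twist has $\chi=\lfloor n/2\rfloor+1$. Hence
$$W=\Bigl\{\psi(u)\,\frac{du}w\wedge\frac{dx_1}{y_1}\ :\ \psi\in\C[u],\ \deg\psi<\lfloor n/2\rfloor\Bigr\}\ne0.$$
Such a form vanishes over $\Sigma$ exactly when $\psi$ vanishes on $S'$. By \eqref{floors}, $\#S'\ge\lfloor n/2\rfloor$, so this forces $\psi=0$.

So after a small change in $S'$, and the corresponding change in $h$, there is $x_1\in\C(u)$ such that $x_1^3+ux_1+u^2$ is $h$ times a non-zero square. Put $\kappa=x_1/u$. Then $\rho=(x_1^3+ux_1+u^2)/u^2$ has the form \eqref{rho} with the required $s$, $\delta$ and $r$.
\end{proof}

\section{The set of genera}

\begin{theorem}\label{main}
Suppose that $X\to C$ is generic; this holds for a very general surface with singular fibres of type $I_1$. A non-negative integer $g$ is the geometric genus of an irreducible curve on $X$ if and only if at least one of the following holds:
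\begin{enumerate}
\item $g\in\{0,1,q\}$;
\item $g=2q-1+kd-r$ for integers $k,r$ with $k>0$, $k\equiv3$ or $5\bmod6$ and $0\le r\le(k+1)/12$;
\item $g\ge d+3q-2=p_g+2q-1$.
\end{enumerate}
The genus of every non-zero multisection satisfies (2) or (3). Every integer satisfying (2) or (3) is the genus of a bisection.
\end{theorem}
\begin{proof}
The fibres and the zero section have the genera in (1). If $(d,q)=(1,0)$, then (3) holds for every $g\ge0$ and Theorem \ref{large} is all that is needed. So assume that $(d,q)\ne(1,0)$.

Let $D$ be a non-zero multisection. Then $m\ge2$ by Proposition \ref{etale}. If $m=2$, then (2) or (3) holds by Theorems \ref{nonmodular} and \ref{modular}. We show that (3) holds if $m\ge3$.

If $q=0$ and $d\le2$, there is nothing to prove. If $q=0$ and $d\ge3$, then Theorem \ref{ineq} gives $2g-2\ge m(d-3)\ge2(d-3)$, as required.

If $q\ge1$, then $\deg R$ is even, it is positive by Proposition \ref{etale}, and it is at least $3(d-1)$ by Theorem \ref{ineq}. So $\deg R\ge2d$ for every $d\ge1$. By \eqref{RH}, $2g-2\ge3(2q-2)+2d$, which is (3).

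Conversely, the genera in (3) occur by Theorem \ref{large}. Those in (2) with $r\le N$ occur by Proposition \ref{modexist} and Theorem \ref{modular}. If $r>N$, then $r>q$ and $k\ge12r-1$, so
$$2q-1+kd-r\ge2q-1+d+11r-2\ge d+3q-2,$$
and we are again in case (3).
\end{proof}

The smallest number in (2) is $3d+2q-1$. So (2) adds nothing to (3) unless $q\ge2d+2$. For example, when $d=1$ and $q=14$ the genera are
$$0,\ 1,\ 14,\ 30,\ 32,\ 36,\ 37,\ 38\quad\text{and all }g\ge41.$$

\begin{corollary}
If $X$ is generic and $(d,q)\ne(1,0)$, then the least genus of a finite extension $F$ of $\C(C)$ with $E(F)\ne0$ is
$$\min(d+3q-2,\ 3d+2q-1).$$
It is attained by a quadratic extension.
\end{corollary}
\begin{proof}
We have $E(F)\ne0$ exactly when $F$ contains, over $\C(C)$, the function field of a non-zero multisection. The genus does not decrease in a finite extension.
\end{proof}

\section{Surfaces over the projective line}\label{rational}

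Take $C=\PP^1$. If $X$ is generic and $d\ge2$, then Theorem \ref{main} says that the genera of non-zero multisections are exactly the integers $g\ge d-2$. For $d\ge3$ this contains the theorem of \cite{U}. It also shows that the smooth fibres are the only curves of genus $1$ if and only if $d\ge4$.

The bisections of genus $d-2$ give equality in Theorem \ref{ineq}. In higher degree there are the following curves.

\begin{theorem}\label{even}
Suppose that $X$ is as in Section \ref{review}, with $C=\PP^1$ and $d\ge2$. For every $n\ge1$ there is a multisection $D$ of degree $2n$ and genus $n(d-2)$, so that $2g=K_X\cdot D$.
\end{theorem}
\begin{proof}
Take a simply branched cover $C'=\PP^1\to C$ of degree $n$. Put $e=n(d-2)+1$, and take a double cover $D\to C'$, with involution $\iota$, that is branched at $2e$ points. Then $D$ has genus $n(d-2)$.

Choose these covers so that the $2e$ points and the $2n-2$ ramification points of $C'\to C$ have pairwise distinct images in $C$, over which the fibres of $X$ are smooth. These conditions persist under small deformations. Let $\Sigma$ be the set of all ramification points of $D\to C$.

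Then $W=H^0(C',\sO(nd+e-2))\ne0$. Vanishing over $\Sigma$ means vanishing at
$$2e+2n-2=nd+e-1$$
distinct points of $C'$, so Proposition \ref{green} applies. After a small deformation we get a point $(x,y)$ of $E$ with $x\in\C(C')$ and $\iota y=-y\ne0$.

It remains to check that $x$ and $y$ generate $\C(D)$ over $\C(C)$. This is clear if $n=1$. If $n\ge2$, then $C'\to C$ has monodromy $\mathfrak S_n$, so either $x$ generates $\C(C')$ or $x\in\C(C)$. In the first case we are done. In the second, $D\to C'$ is pulled back from a double cover of $C$. Its branch locus then contains a whole fibre of $n$ points, contrary to our choice.
\end{proof}

\begin{remark}
Let $g_m$ be the least genus of a multisection of even degree $m$ on a generic surface over $\PP^1$ with $d\ge3$. Theorems \ref{ineq} and \ref{even} give
$$\frac{m(d-3)}2+1\le g_m\le\frac{m(d-2)}2.$$
The two bounds agree for $m=2$, and their ratio tends to $1$ as $d\to\infty$, uniformly in $m$. For $m\ge4$ both are smaller than the number $(m-1)(d-2)$ predicted by counting nodes. We have not determined the least genus in any fixed degree $m\ge3$.
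\end{remark}

\end{document}
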